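# Residual helicity modulus and its jump in the q-state clock models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that the helicity modulus Υ stays positive in the disordered phase of the five-state clock model, but vanishes there for q ≥ 6 and for the five-state Villain model. We prove that Υ is positive at every temperature and for every finite q, for both potentials. We then prove that, for all sufficiently large q, Υ nevertheless jumps at the upper transition. Throughout the disordered phase Υ/T is exponentially small in q. At and below the transition temperature it is at least (1 − 45/q)/4π, and at the transition itself the order decays algebraically.

## I. Introduction

The characteristic signature of the Kosterlitz-Thouless (KT) transition [1] is a jump of the helicity modulus, predicted to be from 2T/π to zero [2]. The q-state clock models with q ≥ 5 are expected to enter their disordered phase through such a transition [3]. Fröhlich and Spencer proved that an intermediate massless phase exists for large q [4], but the behavior of the helicity modulus has remained disputed.

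Baek and Minnhagen [5] found numerically that the modulus does not vanish for q = 5 with the cosine potential. It appeared to vanish for q = 6, and for q = 5 with the Villain potential. They inferred that the five-state transition is not of KT type, a view developed in Ref. [6]. Kumano *et al.* [7] showed that the modulus has a nonzero leading term in the high-temperature expansion for every finite q. They concluded that it does not sharply distinguish the disordered phase, and studied a finite twist numerically instead.

Rigorous jumps are known when the twist follows a continuous symmetry. Chayes proved that the spin-wave stiffness of the XY model is discontinuous [8]. Lammers proved a gap in the effective temperature of the dual height models [9]. A recent preprint obtains the sharp gap for the discrete Gaussian model [10]. These results do not cover the quantity of Refs. [5,6], because an infinitesimal twist is not a symmetry of a clock model.

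In this paper we show that the modulus never vanishes, with an explicit bound valid at all temperatures. Our main result is that, for large q, this same modulus is discontinuous exactly where exponential decay ends. Section II defines the models and states the results, Sec. III gives the proofs, and Sec. IV discusses what remains open.

## II. Clock Models and Helicity Modulus

The spins θ_x are multiples of 2π/q. Each bond of the square lattice carries a weight w(θ_x − θ_y), where w = e^{−βU} and β = 1/T. We treat the three potentials of Ref. [5]:

$$U=-\cos\phi,\qquad U=V_p=\frac{2}{p^2}\Big[1-\cos^{2p^2}\frac{\phi}{2}\Big],\qquad w=\sum_n e^{-\beta(\phi-2\pi n)^2/2}.$$

Here p² is a positive integer, so that −V_p is, up to a constant, a cosine polynomial with positive coefficients.

Each w is even, entire, positive on the real line and nonincreasing on [0,π]. Its Fourier coefficients c_k are positive, and we normalize c₀ = 1. For any β₀ there is a constant B such that, for β ≤ β₀,

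$$|(\ln w)''|\le B,\qquad |w(\phi+is)|\le w(\phi)e^{Bs^2}\quad(|s|\le1).\tag{1}$$

This follows from compactness in β ∈ [0,β₀], since |w(φ+is)|² is smooth and even in s.

The helicity modulus of an L × L system is

$$\frac1{L^2}\Big\langle\sum U''\Big\rangle-\frac{\beta}{L^2}\Big\langle\Big(\sum U'\Big)^2\Big\rangle,\tag{2}$$

with sums over horizontal bonds. We write Υ_L^per for its value on the torus. Freezing one row and one column of the torus at θ = 0 gives a box Λ_L with fixed boundary spins, for which we write Υ_L.

We show below that Υ = lim Υ_L exists. It is a bulk quantity: it also equals the curvature of the infinite-volume free energy of the *periodic* model with respect to an imaginary twist, see Eq. (7).

Let m(r) = ⟨cos θ₀⟩ in the box [−r,r]² with boundary spins frozen at 0. The model is *disordered* if m(r) decays exponentially. For q ≥ 3 we show that this happens on an open interval 0 < β < β_c(q). Thus T_c = 1/β_c is the upper transition temperature.

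**Theorem 1.** *For every q ≥ 2, β > 0 and L ≥ 2,*

$$\beta\Upsilon_L\ \ge\ \beta\Upsilon_L^{\rm per}\ \ge\ v_q(\beta):=\frac{\sum_{j\in\mathbb Z}(jq)^2c_{jq}}{\sum_{j\in\mathbb Z}c_{jq}}\ \ge\ \frac{2q^2c_q}{1+2c_q}>0 .$$

For the Villain potential, c_q = e^{−q²/2β}. For the cosine potential, c_q = I_q(β)/I₀(β), and as β → 0 the bound reproduces the leading term found in Ref. [7].

**Theorem 2.** *Fix one of the potentials and a sufficiently large β₀. There are constants q₀ and C such that, for all q ≥ q₀, we have 0 < β_c < β₀ and the following hold.*

*(a) If β < β_c, then v_q(β) ≤ βΥ ≤ Ce^{−q/2}.*

*(b) If β ≥ β_c, then βΥ ≥ (1 − 45/q)/4π.*

*(c) If β_c ≤ β ≤ β₀, then sin(π/q)/(16r) ≤ m(r) ≤ C′r^{−a} for all r ≥ 1, where C′ and a > 0 may depend on q.*

*In particular, Υ jumps at T_c by at least [1 − O(1/q)]T_c/4π.*

## III. Bounds on the Helicity Modulus

Below, C denotes constants that depend only on the potential and on β₀.

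### A. Correlation inequalities

Consider a finite graph with oriented bonds, some of whose spins may be frozen at 0. Write dθ_e for the angle difference along the bond e. For a twist field A = (A_e), put

$$Z(A)=\sum_\theta\prod_e w(d\theta_e-A_e),\qquad f(A)=Z(A)/Z(0).$$

Fourier expansion gives f(A) = E e^{−i(k,A)}. Here k is a random integer current with weight ∏c_{k_e}, whose divergence is a multiple of q at each unfrozen site. Its law is symmetric under k → −k.

Define the nonnegative quadratic form

$$Q(A)=E(k,A)^2=-\partial_t^2\ln f(tA)\big|_{t=0}.$$

Differentiating the spin representation gives Q(A) ≤ B‖A‖², where ‖A‖² = ΣA_e². If **1** denotes the unit twist on all horizontal bonds, then Q(**1**)/L² is β times the expression (2).

**Lemma 1.** *Let A be real and let n be an integer vector. Freezing a spin, or identifying two spins, does not increase f(A). It does not decrease f(iA), Q(A), or the nonnegative quantity ⟨cos n·θ⟩. The last two are also nondecreasing in β. Moreover,*

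$$\ln f(iA)\ge Q(A)/2.\tag{3}$$

These are consequences of Ginibre's duplication method [11,12]. For Gaussian weights they appear in Ref. [13].

*Proof.* The claims about ⟨cos n·θ⟩ are Ginibre's inequalities. For the rest, take continuous spins with an additional weight exp Σ_j h_j cos(n_j·θ), where h_j ≥ 0. The clock constraint, freezing and identification are all limits h_j → ∞.

Consider first the cosine potential or V_p. Write two replicas as θ = α + α′ and θ′ = α − α′, which preserves Haar measure. Give the first replica the twist A. Use cos(a+b) + cos(a−b) = 2 cos a cos b and expand the exponentials. The joint weight becomes Σ_ν F_ν(α)F_ν(α′), where F_ν is a positive constant times a product of factors cos(n_j·α) and cos l(dα_e − A_e/2). Therefore

$$Z(A)Z(0)\,\partial_{h_j}\ln f(A)=-2\sum_\nu\Big[\int\sin(n_j\cdot\alpha)F_\nu(\alpha)\,d\alpha\Big]^2 .$$

The integrals are real for real A. For imaginary A, the substitution α → −α shows that they are purely imaginary. This gives both monotonicities of f. The derivative with respect to a bond coupling has the same form, with sin l(dα_e − A_e/2) inserted. The claims about Q follow by expanding at A = 0.

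The same expansion gives Z(A+A′)Z(A−A′) = Σ_ν G_ν(A)G_ν(A′), where G_ν is real on imaginary arguments. For ψ(t) = ln f(itA), the Cauchy-Schwarz inequality then gives

$$\psi(t+h)+\psi(t-h)\ge2\psi(t)+2\psi(h).$$

Hence ψ″(t) ≥ ψ″(0), which proves Eq. (3).

Finally, a chain of N cosine bonds at coupling Nβ, with continuous intermediate spins, has Fourier coefficients [I_k(Nβ)/I₀(Nβ)]^N → e^{−k²/2β}. These are log-concave in k, so the weight converges to the Villain weight uniformly on every complex strip. All the inequalities pass to the limit. ∎

*Proof of Theorem 1.* Start from 2L² disjoint bonds, each with two spins of its own. Their currents are independent multiples of q with variance v_q, so Q(**1**) = v_qL². Identifying spins produces the torus, and freezing spins then produces Λ_L. Neither operation decreases Q. The explicit bound follows from Ek² ≥ q²P(k ≠ 0) on a single bond. ∎

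### B. Thermodynamic limit

Put K_ℓ = βΥ_ℓ and K = inf_ℓ K_ℓ, which is positive by Theorem 1. We compare large regions with small frozen boxes. The dual comparison, with free boxes, is used for height models in Ref. [10].

**Lemma 2.** *Let Ω be a square or an annulus. Let G_L agree with the unfrozen lattice in LΩ outside a boundary layer of bounded width. Suppose that A = O(1/L) on all bonds. Suppose also that, outside the layer, LA_{(x,x+e_i)} = a_i(x/L) + o(1) uniformly, with a continuous on the closure of Ω. Then*

$$\limsup_{L\to\infty} Q(A)\le K\!\int_\Omega|a|^2,\qquad \limsup_{L\to\infty}\ln Ee^{(k,A)}\le\frac K2\int_\Omega|a|^2.\tag{4}$$

*Proof.* Freeze every site having a coordinate in ℓℤ. By Lemma 1 this can only increase both quantities, and it makes the currents in different blocks independent.

The O(L) blocks meeting the boundary layer contribute O(L⁻²) each. Every other block is a copy of Λ_ℓ. By lattice symmetry, a constant twist (A₁,A₂) on Λ_ℓ satisfies

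$$Q(A)=K_\ell\,\ell^2(A_1^2+A_2^2).\tag{5}$$

On each block we also have

$$\ln Ee^{(k,A)}=Q(A)/2+O(L^{-4}).\tag{6}$$

Sum over the blocks, let L → ∞, and take the infimum over ℓ. ∎

Taking A = **1**/L on Λ_L shows that K_L → K. Thus Υ exists and βΥ = K. By Lemma 1, K is nondecreasing in β.

The block bound also shows that L⁻² ln f_{Λ_L}(it**1**) converges to its infimum over L. By Eq. (3), the limit lies between Kt²/2 and ℓ⁻² ln f_{Λ_ℓ}(it**1**), for every ℓ.

The torus has the same limit. Indeed, any admissible current on the bonds off the frozen row and column extends to an admissible torus current, with values in {0,…,q−1} on the 2L bonds of that row and column. The two partition functions therefore differ by a factor e^{O(L)}. Hence

$$\lim_{L\to\infty}L^{-2}\ln f_{\rm torus}(it\mathbf 1)=\tfrac12\beta\Upsilon t^2+o(t^2)\qquad(t\to0).\tag{7}$$

### C. Decay of the magnetization

We use the embedded Ising clusters of Wolff [14], as Chayes did [8]. Put Y_x = sin θ_x and condition on all cos θ_x. Since w is nonincreasing on [0,π], the signs of the Y_x form an Ising ferromagnet. Write x ↔ y for connection in its Fortuin-Kasteleyn representation. Sites with Y_x = 0 are isolated, and all other sites have |Y_x| ≥ λ := sin(π/q).

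**Lemma 3.** *Let q ≥ 3. If m(r) < λ/(16r) for some r, then the model is disordered.*

*Proof.* Freeze the boundary ∂ of [−R,R]² at the angle 2π/q. Then

$$\sin(2\pi/q)\,m(R)=\langle Y_0\rangle\le P(0\leftrightarrow\partial).$$

Given an open path from x₀ = 0 to ∂, let x_{i+1} be its last site within sup-distance 2r of x_i. This gives n = ⌊R/2r⌋ sites x₀,…,x_{n−1}, at distance at least 2r from each other and from ∂. There are at most (16r)ⁿ such sequences. For each of them, the cluster representation gives

$$\lambda^nP(x_i\leftrightarrow\partial\text{ for all }i)\le\Big\langle\prod_iY_{x_i}\Big\rangle .$$

Expand the sines and rotate the boundary angle back to 0. The right side is then at most the largest of the correlations ⟨cos Σ±θ_{x_i}⟩. Freezing the boundaries of the boxes x_i + [−r,r]² bounds each of these by m(r)ⁿ. Thus

$$\sin(2\pi/q)\,m(R)\le[16r\,m(r)/\lambda]^n.\qquad∎$$

Each m(r) is continuous and nondecreasing in β, and tends to zero as β → 0. So the disordered set is an open interval (0,β_c), and

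$$m(r)\ge\frac{\lambda}{16r}\qquad\text{for all }r\ge1,\ \beta\ge\beta_c.\tag{8}$$

Fröhlich and Spencer proved that the two-point functions of the continuous XY and Villain models have a power-law lower bound at large β [4]. By Ginibre's inequality, this bound passes to the clock models, including those with potential V_p. The two-point function at sup-distance 2r is at most m(r)². Hence β_c(q) is bounded uniformly in q. We take β₀ larger than this bound.

### D. Rotating the clock axes

For continuous spins, a twist of the form A = dχ costs nothing. For clock spins it rotates the allowed directions at x by χ_x. The next lemma shows that the cost is small, uniformly in the volume and on both sides of the transition.

**Lemma 4.** *Let q be large and β ≤ β₀. Consider a finite subgraph of ℤ² with vertex set V and at least one frozen site. Let χ: ℤ² → ℝ change by at most γ along each bond, and be a multiple of 2π/q at frozen sites. Let χ° equal χ at unfrozen sites and 0 at frozen ones. Then*

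$$f(d\chi^\circ)\ge\exp(-\varepsilon\gamma^2|V|),\qquad \varepsilon=Ce^{-q/2}.\tag{9}$$

The proof is a positive multiscale decomposition in the spirit of Ref. [4]. It uses complex translations as in Ref. [15] and sparse islands as in Ref. [16].

*Proof.* Replace the clock constraint by a smooth, positive, even density κ of period 2π/q and mean one. Put W = ∏w(dθ_e) and

$$Z^\chi=\int W(\theta)\prod_{x\ \rm unfrozen}\kappa(\theta_x-\chi_x)\,d\theta .$$

As κ concentrates on the clock angles, Z^χ/Z⁰ → f(dχ°). It suffices to bound this ratio uniformly in κ.

*Step 1: a splitting identity.* Let ζ be a rational-valued function on V that vanishes at frozen sites. Then W(θ+tζ) is periodic in t. Let M(θ) be its mean over real t, and M_q(θ) its mean over t ∈ (2π/q)ℤ.

The difference M_q − M is the sum of the Fourier coefficients at the nonzero multiples of q. Shift the t contour by ±is, where s·max|dζ| ≤ 1. Equation (1) gives

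$$|M_q/M-1|\le2\sum_{j\ge1}\exp\big(-jqs+Bs^2\|d\zeta\|^2\big).\tag{10}$$

The ratio R = M/M_q is even in θ and depends only on the dθ_e with dζ_e ≠ 0. For 0 < η < 1, define g = [1 − (1−η)R]/η. If |R − 1| ≤ η/2, then 1/2 ≤ g ≤ 3/2.

Suppose that Ψ(θ+tζ) has period 2π/q in t, and let $\bar\Psi$ be its mean over t. Invariance of Haar measure gives

$$\int WR\Psi=\int M_qR\Psi=\int M\Psi=\int W\bar\Psi .$$

Consequently,

$$\int W\Psi=(1-\eta)\int W\bar\Psi+\eta\int Wg\Psi.\tag{11}$$

We call an application of Eq. (11) a *test*. The first term is *success* and the second is *failure*. In each test, Ψ is the product of all the factors present other than W.

*Step 2: single sites.* Put δ = e^{−q/2}. To test a site x, take ζ = 1_x, s = 1 and η = δ. The contour shift, applied also to derivatives of the bond weights at x, shows that R − 1 and its first two derivatives are O(e^{−q}). The failure factor g_x is therefore 1 + O(δ) in the C² norm.

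Test all unfrozen even sites, and then all unfrozen odd sites with no failed neighbor. In each test, κ(θ_x − χ_x) is the only factor of Ψ that depends on θ_x, and success erases it.

Let X₀ be the set of failed sites, and S the set of sites that still carry κ. Assign each site of S to a site of X₀ within distance one.

*Step 3: islands.* Distances are now Euclidean, and D(z,r) denotes a closed disk. Fix a large absolute constant a₀ and put

$$a_{n+1}=a_n^{3/2},\qquad b_n=a_{n+1}/20,\qquad\eta_n=\delta a_n^{-6}.$$

An *n-island* is a nonempty set I ⊂ X_n of diameter at most a_n whose distance from X_n∖I exceeds b_n. Distinct n-islands are disjoint. Let z_I be the lexicographically first site of I, and let S_I be the part of S assigned to I.

If z_I is within b_n of a frozen site, call I *grounded* and remove it from X_n, leaving its factors unchanged. Otherwise test I with η = η_n and the profile ζ constructed below, and remove it on success. The remaining sites form X_{n+1}. The process ends, because for large n a nonempty X_n is a single grounded island.

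To construct ζ, define a map T_j of the plane for each j < n. Around the site z_{I′} of each removed j-island, it acts on the disk of radius b_j/2 by the radial map

$$r\mapsto (r-2a_j)_+\,\frac{b_j}{b_j-4a_j}.$$

Elsewhere it is the identity. These disks do not overlap. Thus T_j has Lipschitz constant at most (1 − 4a_j/b_j)⁻¹ and moves points by at most 2a_j.

For large a₀, the composition T = T_{n−1}∘⋯∘T₀ is 2-Lipschitz and moves points by at most a_n/2. It collapses D(z_{I′},3a_j/2) to a point for every removed j-island I′, because the maps preceding T_j move points by at most a_j/2.

Let ζ₀ equal 1 on D(z_I,2a_n), vanish outside D(z_I,b_n/4), and be linear in the logarithm of the radius in between. Put

$$\zeta=\zeta_0\circ T,\qquad s_n=\ln\frac{b_n}{8a_n}\ge\tfrac14\ln a_n .$$

Then ζ = 1 on D(z_I,3a_n/2), and ζ = 0 outside D(z_I,b_n/3). At distance r ≥ a_n from z_I we have |dζ| ≤ 4/(s_nr). After rounding ζ to a fine rational grid, we therefore have

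$$s_n\max|d\zeta|\le1,\qquad \|d\zeta\|^2\le C/s_n .$$

Equation (10) with s = s_n now gives |R − 1| ≤ Ce^{−(q−C)s_n} ≤ η_n/2 for large q, uniformly in n.

We check inductively that the test is allowed. The factors carried by a j-island before its own test all lie in its disk of radius 3a_j/2, as do all bonds meeting its part of S. There are four cases.

- On the factors of I, we have ζ = 1. Its g factors depend only on angle differences, so they are invariant.
- On the factors of an earlier successful island, ζ is constant. These factors are invariant under a common rotation.
- On the factors of an earlier grounded island, ζ = 0, since they lie within a_n of a frozen site.
- On the factors belonging to X_n∖I, we have ζ = 0, since they lie within b_n/3 + 1 of that set.

So only ∏_{x∈S_I}κ(θ_x − χ_x) changes along θ + tζ, and it has period 2π/q in t. Success replaces this product by its average over a common rotation. Failure adds a factor g_I. The same four cases show that dζ = 0 on every bond meeting S, so g_I does not depend on the spins in S.

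We obtain Z^χ = Σ_h Z_h^χ, a sum of positive terms indexed by the histories h of test outcomes. Neither the possible histories nor the g factors depend on χ.

*Step 4: islands are rare.* Give h the probability Z_h⁰/Z⁰. Conditionally on the earlier outcomes, a test with parameter η fails with probability at most 2η. We can therefore couple the process to independent marks. Each site has a *site mark* with probability 2δ, and an *n-mark* with probability 2η_n for each n. A failed site test requires a site mark there, and a failed test of an n-island requires an n-mark at z_I.

Call x *0-bad* if it has a site mark. Call it *(n+1)-bad* if it is n-bad and at least one of the following holds:

1. There is an n-mark within distance a_n of x.
2. There is an n-bad site y with a_n/2 < |x − y| ≤ 2b_n.

By induction, every site of X_n is n-bad. Indeed, if x ∈ X_{n+1} and condition 2 fails, then X_n ∩ D(x,a_n/2) is an island, and it must have failed its test.

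The event that x is n-bad uses only marks of lower levels, within distance Σ_{j<n}2b_j < a_n/4 of x. It is therefore independent of each n-mark, and of the badness of each y in condition 2. Its probability μ_n satisfies

$$\mu_0=2\delta,\qquad\mu_{n+1}\le Ca_n^2\eta_n\mu_n+Ca_n^3\mu_n^2 .$$

For small δ, induction gives

$$\mu_n\le2\delta\,(a_0/a_n)^8.\tag{12}$$

Indeed, this bound implies μ_{n+1}/μ_n ≤ Cδa_n⁻⁴ + Cδa₀⁸a_n⁻⁵ ≤ a_n⁻⁴ = (a_n/a_{n+1})⁸.

*Step 5: removing χ.* Fix h, and let I be an island removed at level n. If I succeeded, put χ_I = χ(z_I). If it was grounded, let χ_I be the value of χ at a frozen site within b_n of z_I. Define ξ_x = χ_x − χ_I on S_I, and ξ = 0 off S.

On S_I we have |ξ_x| ≤ γa_{n+1}. At most five sites are assigned to each site of X₀, so Eq. (12) gives

$$E\|\xi\|^2\le5\gamma^2|V|\sum_n\mu_na_n^3\le C\delta\gamma^2|V|.\tag{13}$$

Substitute θ → θ + ξ in Z_h^χ. The constants χ_I drop out of the κ factors, by rotation invariance for successful islands and by periodicity for grounded ones. The factors g_I are unchanged. Hence

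$$Z_h^\chi/Z_h^0=\big\langle e^{H(\theta+\xi)-H(\theta)}\big\rangle_h,\qquad H=\ln W+\sum_{x\in X_0}\ln g_x ,$$

where the average uses the positive integrand of Z_h⁰.

Both this measure and H are even in θ, so ⟨∇H⟩_h = 0. The Hessian of H has finite range and bounded entries. Jensen's inequality therefore gives Z_h^χ/Z_h⁰ ≥ e^{−C‖ξ‖²}. Averaging over h, using Jensen's inequality again and then Eq. (13), proves Eq. (9). ∎

If χ vanishes at the frozen sites, we may apply Eq. (9) to tχ and let t → 0. This gives

$$Q(d\chi)\le2\varepsilon\gamma^2|V|.\tag{14}$$

### E. The two sides of the transition

*Proof of Theorem 2(a).* The lower bound is Theorem 1. For the upper bound, we compare the uniform twist with a zigzag rotation of the axes.

For distinct bonds e and e′, the matrix element of Q is Q_{ee′} = −β²⟨U′_eU′_{e′}⟩. Suppose that no endpoint of e is connected to an endpoint of e′. Then flipping the clusters of the endpoints of e reverses U′_e and leaves U′_{e′} unchanged. This flip is allowed because Y = 0 on the boundary of Λ_L. Such configurations therefore contribute nothing to Q_{ee′}.

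If x and y are at sup-distance at least 2r from each other and at least r from the boundary, Lemma 1 gives

$$\lambda^2P(x\leftrightarrow y)\le\langle Y_xY_y\rangle\le\tfrac12\langle\cos(\theta_x-\theta_y)\rangle\le\tfrac12m(r)^2.$$

Hence |Q_{ee′}| ≤ Cλ⁻²m(r)² for bonds separated in this way.

Fix a large integer N. In the box [0,L]² put

$$\chi(x)=L^{-1}\min\{\operatorname{dist}(x_1,\tfrac LN\mathbb Z),\ x_2,\ L-x_2\},$$

and put χ = 0 outside. Equation (14) gives lim sup Q(dχ) ≤ 2ε.

Divide the box into 2N vertical strips. Trim each by L/N² at its sides, and by L/N at its top and bottom. On each resulting rectangle, dχ = ±**1**/L with a fixed sign. Off the rectangles, both twist fields have squared norm O(1/N).

The two fields, restricted to the rectangles, give values of Q that differ only through cross terms between different rectangles. These terms vanish as L → ∞, because m decays exponentially. Since √Q is a seminorm and Q(A) ≤ B‖A‖², we obtain

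$$\sqrt K\le\sqrt{2\varepsilon}+CN^{-1/2}.$$

Letting N → ∞ gives K ≤ 2ε. ∎

*Proof of Theorem 2(b).* Since K is nondecreasing in β, we may assume β_c ≤ β ≤ β₀.

For ρ ≥ 2, consider the lattice annulus L − 1 < |x| ≤ ρL. Freeze its two boundary rings Γ(L) and Γ(ρL), where Γ(r) = {r − 1 < |x| ≤ r}. Let u equal 1 for |x| ≤ L, vanish for |x| ≥ ρL − 1, and be linear in ln|x| in between. Define the integer flux and the smoothed flux by

$$\Phi=(k,d1_{\Gamma(L)}),\qquad\bar\Phi=(k,du).$$

The Dirichlet integral of u tends to 2π/ln ρ. By Lemma 2,

$$\limsup_{L\to\infty}\ln Ee^{t\bar\Phi}\le\pi Kt^2/\ln\rho .$$

For 0 < τ < 1, the exponential Chebyshev inequality then gives

$$\limsup_{L\to\infty}P(|\bar\Phi|\ge1-\tau)\le2\rho^{-(1-\tau)^2/(4\pi K)}.\tag{15}$$

Lemma 4 with χ = 2πu/q shows that the two fluxes nearly agree modulo q:

$$E\Big[1-\cos\frac{2\pi(\bar\Phi-\Phi)}{q}\Big]\le\frac{(4\pi^3+o(1))\,\varepsilon\rho^2}{q^2\ln^2\rho}.\tag{16}$$

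Choose ρ = ε^{−1/4} and τ = 1/ln ρ. For large q, we have ρ ≥ 64 and τ ≤ 9/q.

Suppose that Φ ≢ 0 mod q and $|\bar\Phi|<1-\tau$. Then $\bar\Phi-\Phi$ is at distance at least τ from qℤ, so the bracket in Eq. (16) is at least 8τ²/q². Combining Eqs. (15) and (16), for all large L,

$$P(\Phi\not\equiv0)\le\omega:=3\rho^{-(1-\tau)^2/(4\pi K)}+16\rho^{-2}.$$

Now release the inner ring as a single clock spin ϑ. Its distribution is proportional to Ee^{iϑΦ}, so

$$\langle\cos\vartheta\rangle=\frac{P(\Phi\equiv1)}{P(\Phi\equiv0)}\le2\omega.\tag{17}$$

The inequality is trivial if ω ≥ 1/2.

In the box defining m(⌈ρⁿ⌉), identify the spins within each ring Γ(ρ^j), for j₀ ≤ j ≤ n, and freeze the last ring. Here j₀ is large and fixed. By Lemma 1 this does not decrease ⟨cos θ₀⟩.

Each ring separates the lattice. The angle differences between successive rings are therefore independent and symmetric, and each obeys Eq. (17). Thus

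$$m(\lceil\rho^n\rceil)\le(2\omega)^{n-j_0}.\tag{18}$$

Comparison with Eq. (8) as n → ∞ forces 2ω ≥ 1/ρ. Since ρ ≥ 64, it follows that ρ^{−(1−τ)²/(4πK)} ≥ 1/(12ρ). Taking logarithms gives

$$4\pi K\ge\frac{(1-\tau)^2}{1+\tau\ln12}\ge1-5\tau\ge1-\frac{45}{q}.\qquad∎$$

*Proof of Theorem 2(c).* The lower bound is Eq. (8). The upper bound expresses the absence of magnetization found in Ref. [4], and it follows here from the same annuli with ρ = 2.

We have $E\bar\Phi^2\le B\|du\|^2\le C$. Using Eq. (16) and the inequality 1 − cos(a+b) ≤ a² + 2(1 − cos b), we get

$$E\cos(2\pi\Phi/q)\ge1-C/q^2\ge\tfrac12 .$$

The left side equals P(ϑ = 2π/q)/P(ϑ = 0), so P(ϑ ≠ 0) ≥ 1/3. Thus ⟨cos ϑ⟩ is bounded away from one, uniformly for large L. Multiplying over annuli as in Eq. (18), and using that m(r) is nonincreasing, gives the power-law upper bound. ∎

## IV. Conclusions

The helicity modulus of a clock model never vanishes. This proves the observation of Ref. [5] for q = 5 with the cosine potential. It also shows that the zeros reported there, for q = 6 and for the five-state Villain model, are not exact at any temperature.

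For large q, the residual value is exponentially small all the way to the upper transition. There the modulus jumps by an amount that does not shrink with q, and the system enters a phase with algebraic decay. A nonzero modulus above T_c is therefore compatible with a jump of the kind KT theory predicts, and the infinitesimal twist does locate the transition.

Three questions remain open:

- The threshold q₀ is not explicit, so we do not establish the jump for q = 5 or 6.
- Our constant 1/4π is smaller than the predicted large-q value 2/π.
- Theorem 2(b) concerns the bulk modulus, defined by fixed boundaries or equivalently by Eq. (7). For the limit points of Υ_L^per, we have proved only Theorem 1 and the bounds in Theorem 2(a).
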